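\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Z{\mathcal Z}
\def\K{\mathbb K}

\begin{document}

\title{TIED LINKS AND THE COMPLEXITY OF THE HOMFLYPT POLYNOMIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use tied links to determine the cost of computing the Homflypt and Kauffman polynomials. Assuming the Exponential Time Hypothesis, we prove that for some $\gamma>0$ neither polynomial can be computed in time $O(2^{\gamma\sqrt n\log n})$ on knot diagrams with $n$ crossings. This remains true for alternating diagrams and for positive diagrams. Hence Burton's algorithm is optimal up to the constant in the exponent, and both polynomials are strictly harder than the Jones polynomial, which takes time $2^{O(\sqrt n)}$. The proof stores a truth assignment in permutations of strands, reads it by means of ties, and finally trades the ties for twists.
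\end{abstract}

\maketitle

\section*{Introduction}

The Jones polynomial \cite{jo} and its two--variable extensions, the Homflypt polynomial \cite{homfly, pt} and the Kauffman polynomial \cite{kau}, are all $\#\mathsf P$--hard to compute \cite{jvw}. Nevertheless, the planarity of link diagrams allows subexponential algorithms. On a diagram with $n$ crossings, time $2^{O(\sqrt n)}$ is enough for the Jones polynomial \cite{sit, mak}, and for every fixed Reshetikhin--Turaev invariant \cite{mar}. The Homflypt polynomial resisted longer. In 2018 Burton \cite{bur} computed it in time $2^{O(t\log t)}n^{O(1)}$ on diagrams of treewidth $t$, and therefore in time $2^{O(\sqrt n\log n)}$ in general. As far as we know, these bounds have not been improved, and it has remained open whether the logarithm is necessary. It appears because the Homflypt skein of a ball with $2k$ endpoints has dimension $k!$. This is no proof of hardness: several graph problems whose natural algorithms have about $k!$ states were later solved in time $2^{O(k)}$, see \cite{cut}. In this paper we prove that, under the Exponential Time Hypothesis, the logarithm cannot be removed, either for the Homflypt or for the Kauffman polynomial.

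\smallbreak

Our tool is the notion of tie, due to Aicardi and Juyumaya \cite{AJ}. A tie is a transparent arc between two strands of a link. If its ends lie on the same component, it can be erased at no cost. If it joins two components which were not yet tied, the Markov trace used in \cite{AJ} charges a factor for it. Thus a tie asks whether two strands belong to the same component, and leaves the strands as they are. We use this to read a permutation many times. A bundle of $m$ closed curves can hold a permutation of $m$ objects, that is, about $m\log m$ bits, and a tie can ask whether $i$ is sent to $j$. A grid of such bundles with $n$ crossings holds about $\sqrt n\log n$ bits, and we show that the two polynomials can answer all the questions needed to check a Boolean formula on these bits.

\smallbreak

Several other ideas are borrowed. Encoding assignments by permutations, with conditions of hitting set type, comes from Lokshtanov, Marx and Saurabh \cite{lms}. Lower bounds of the form $2^{\Omega(t\log t)}$ for problems on graphs in which a number of cycles is maximized were proved in \cite{cut}. These are the closest earlier results known to us. They concern the treewidth, whereas we must also keep the number of crossings of order $t^2$. Guessing how often each value occurs is a device used in \cite{emb}, and the grid layout is modeled on \cite{marx}. The weights we give to ties are those of the $\mathfrak{gl}(N)$ and $\mathfrak{sl}(N)$ weight systems \cite{bn}. Interpolation by twisting goes back to \cite{jvw}, and we use it in the block form of Curticapean \cite{cur}.

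\smallbreak

The plan is the following. Section 1 introduces tied diagrams and the smoothing of ties. In Section 2 we attach a polynomial $\Z$ to a tied diagram, and we build a device which selects one tie from a list. Section 3 associates tied diagrams to a Boolean formula. There we prove that one coefficient of $\Z$ detects satisfiability (Theorem \ref{coefficient}), and that these diagrams can be drawn with few crossings (Proposition \ref{drawing}). In Section 4 we recover $\Z$ from the Homflypt or Kauffman polynomials of suitable knots (Theorem \ref{recover}). Section 5 contains the main result (Theorem \ref{main}) and its consequences.

\section{Tied diagrams}

A tied link \cite{AJ} is a link with a set of ties, of which only the induced partition of the components is retained. We need a variant that forgets the knotting, but remembers where the ties are attached.

\begin{definition}\rm
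A {\it tied diagram} $\Gamma$ is a finite set of disjoint oriented circles, together with a finite set of {\it ties}. A tie is a pair of distinct points of the circles, called its ends, and different ties have no end in common. The ties divide the circles into {\it classes}: two circles are in the same class if a chain of ties connects them.

A tie is {\it inner} if its ends lie on the same circle. Two inner ties are {\it interlaced} if their four ends alternate along one circle.
\end{definition}

Observe that all the ties of a set are inner exactly when this set defines the same partition of the circles as the empty set.

\begin{definition}\rm
To {\it smooth} a tie, we cut the circles at its two ends and reconnect the four loose ends in the other way which respects the orientations. For a set $S$ of ties, $\Gamma_S$ denotes the result of smoothing all the ties of $S$. It does not depend on the order of the smoothings.
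\end{definition}

\noindent{\bf Notation.} We write $c(\Gamma)$ for the number of circles of $\Gamma$. Logarithms are in base $2$ unless another base is shown.

\begin{proposition}\label{count}
For every set $S$ of ties we have $c(\Gamma_S)\le c(\Gamma)+|S|$. If equality holds, then all the ties of $S$ are inner. Conversely, if they are all inner and no two of them are interlaced, then equality holds.
\end{proposition}

\begin{proof}
Smoothing an inner tie divides a circle in two, while smoothing any other tie fuses two circles. This gives the inequality. If some tie of $S$ is not inner, we smooth it first and obtain $c(\Gamma_S)\le c(\Gamma)+|S|-2$. Finally, suppose that the ties of $S$ are inner and pairwise not interlaced. After smoothing one of them, the others are still inner and pairwise not interlaced, so equality follows by induction on $|S|$.
\end{proof}

\begin{definition}\rm
A {\it drawing} of $\Gamma$ represents the circles by closed polygonal curves in the plane, and each tie by a polygonal arc between its ends, all in general position. Its {\it double points} are the transversal crossings among these curves and arcs. No over or under information is given.
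\end{definition}

\section{A polynomial for tied diagrams}

From now on $x$ and $N$ are indeterminates, and every tie $e$ has one of three types. The type determines a pair of weights:
$$
(\alpha_e,\beta_e)=
\begin{cases}
(1,1) & \text{if $e$ is a {\it switch}},\\
(1,x) & \text{if $e$ is a {\it probe}},\\
(-1,N) & \text{if $e$ is a {\it test}}.
\end{cases}
$$

\begin{definition}\rm
The polynomial of a tied diagram $\Gamma$ is
\begin{equation}\label{defZ}
\Z(\Gamma)=\sum_S N^{c(\Gamma_S)}\prod_{e\notin S}\alpha_e\prod_{e\in S}\beta_e\ \in\ \mathbb Z[x,N],
\end{equation}
where $S$ runs over all sets of ties of $\Gamma$.
\end{definition}

\subsection{Properties of the polynomial $\Z$}\label{properties}
The following facts are immediate from (\ref{defZ}) and Proposition \ref{count}.
\begin{enumerate}
\item[(i)] $\Z(\Gamma)$ is the product of the polynomials of the classes of $\Gamma$.
\item[(ii)] If $\Gamma$ has $G$ ties, then $\Z(\Gamma)$ has degree at most $G$ in $x$, and at most $c(\Gamma)+2G$ in $N$.
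\end{enumerate}

We shall need to ask whether at least one of several possible ties would be inner. The next construction does this.

\begin{definition}\rm
Let $F$ and $R$ be disjoint finite sets of points on the circles of $\Gamma$, none of which is the end of a tie. To add a {\it selector} on $(F,R)$ means to add:
\begin{enumerate}
\item two new circles $U$ and $U'$, and one test joining them;
\item for each point of $F$, a probe joining it to $U$;
\item for each point of $R$, a probe joining it to $U'$.
\end{enumerate}
The order of the ends along $U$ and $U'$ is arbitrary.
\end{definition}

\begin{proposition}\label{selector}
Let $\Gamma$ be a tied diagram without probes. Let $\Gamma'$ be obtained from it by adding selectors on $(F_1,R_1),\dots,(F_p,R_p)$, where these $2p$ sets are pairwise disjoint. Then the coefficient of $x^{2p}$ in $\Z(\Gamma')$ is
$$
\sum_{\mathbf e}\Z(\Gamma+\mathbf e).
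$$
Here $\mathbf e=(e_1,\dots,e_p)$ runs over $\prod_\rho (F_\rho\times R_\rho)$, and $\Gamma+\mathbf e$ is $\Gamma$ with the pairs $e_\rho$ added as tests.
\end{proposition}

\begin{proof}
Let $U_\rho,U'_\rho$ be the circles of the $\rho$--th selector. In the sum (\ref{defZ}) for $\Gamma'$, fix the set $T$ of smoothed probes.

Suppose that no probe of $T$ ends on $U_\rho$. Group the sets $S$ having this $T$ in pairs which differ only in the test of the $\rho$--th selector. When this test is not smoothed, $U_\rho$ is a circle by itself. Hence smoothing the test lowers the number of circles by one. Up to a common factor, the two terms of a pair are then $-N^{c}$ and $N\cdot N^{c-1}$, and they cancel. The same holds for $U'_\rho$.

So $T$ contributes only if it contains a probe at each of the $2p$ new circles. Its contribution has degree $|T|$ in $x$. Therefore the coefficient of $x^{2p}$ comes from the sets $T$ with exactly one probe at each new circle, and these sets correspond bijectively to the sequences $\mathbf e$. Smoothing such a $T$ inserts $U_\rho$ as an arc at the first point of $e_\rho$, and $U'_\rho$ as an arc at the second point. The remaining probes are not smoothed and have weight $1$, so they can be erased. What is left is $\Gamma+\mathbf e$.
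\end{proof}

\subsection{Examples}
A circle with one test has $\Z=N^3-N$. Two circles joined by one test have $\Z=-N^2+N\cdot N=0$. So a single test behaves like a tie of \cite{AJ} for which the price of being essential is zero.

Several tests may interfere. A circle with two tests has $\Z=N(N^2-1)^2$ if they are not interlaced, and $\Z=N-N^3$ if they are. Two circles joined by two tests have $\Z=N^4-N^2$, which is not zero. However, only in the first of these three cases does the degree reach the bound of (ii). For this reason we shall work with the top coefficient in $N$.

\section{The tied diagrams of a formula}

In this section $\Phi$ is a Boolean formula in conjunctive normal form, with at most $v$ variables and at most $v$ clauses. Each clause has three literals, repetitions being allowed. We assume $v\ge 3^{16}$ and put
\begin{equation}\label{parameters}
\ell=\left\lfloor \tfrac1{16}\log_3 v\right\rfloor,\qquad d=3^\ell,\qquad m=d^2,\qquad K=\left\lceil \frac{v}{m\ell}\right\rceil .
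\end{equation}
Thus $\frac13v^{1/16}<d\le v^{1/16}$ and $m\le v^{1/8}$. Moreover,
\begin{equation}\label{Km}
Km\le \frac v\ell+m=O\!\left(\frac v{\log v}\right).
\end{equation}

\subsection{Formulas and permutations}
We introduce unknowns with values in $\{1,2,3\}$. There is an unknown $\xi_y$ for each variable $y$, and $y$ is declared true when $\xi_y=1$. There is also an unknown $\xi_C$ for each clause $C$. For each clause $C$ and each $j\in\{1,2,3\}$ we impose the {\it condition}
\begin{center}
the $j$--th literal of $C$ is true, or $\xi_C\ne j$.
\end{center}
Clearly $\Phi$ is satisfiable if and only if all the conditions can be met at once. We number them $\rho=1,\dots,p$, where $p\le 3v$.

Add idle unknowns until there are exactly $Km\ell$ of each of the two kinds. Divide the unknowns of the first kind into $K$ {\it horizontal blocks}, and those of the second kind into $K$ {\it vertical blocks}, each of size $m\ell$. Divide every block into $m$ {\it groups} of $\ell$ unknowns, numbered from $1$ to $m$. A group takes its values in $\{1,2,3\}^\ell$, a set with $d$ elements which we order lexicographically.

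\begin{definition}\rm
A {\it profile} $w$ assigns to each block $B$ a weakly increasing sequence $w^B_1,\dots,w^B_m$ of elements of $\{1,2,3\}^\ell$. Given a profile, a family $\pi=(\pi_B)$ of permutations of $\{1,\dots,m\}$ determines values for all the unknowns: the $i$--th group of $B$ takes the value $w^B_{\pi_B(i)}$. We say that $w$ is {\it good} if for some $\pi$ these values meet all the conditions.
\end{definition}

\begin{proposition}\label{profiles}
The formula $\Phi$ is satisfiable if and only if some profile is good. The number of profiles is $2^{O(v^{15/16})}$.
\end{proposition}

\begin{proof}
Every assignment of values comes from some $w$ and $\pi$, as one sees by sorting the values of the groups in each block. This proves the first claim. A sequence $w^B$ is determined by $d$ multiplicities between $0$ and $m$, so there are at most $(m+1)^{2Kd}$ profiles. Since $\log(m+1)=O(\ell)$, we get $2Kd\log(m+1)=O(v/d+d\ell)=O(v^{15/16})$.
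\end{proof}

Fix a profile $w$. Each condition involves one unknown of a horizontal block and one unknown of a vertical block. In terms of $\pi$, it therefore reads
\begin{equation}\label{condition}
\pi_B(i)\in J\quad\text{or}\quad \pi_{B'}(i')\in J',
\end{equation}
where $B$ is horizontal, $B'$ is vertical, and $J,J'\subseteq\{1,\dots,m\}$. The data $B,B',i,i',J,J'$ depend on the condition, and are computed from $\Phi$ and $w$ in polynomial time.

\subsection{Bundles}
Put $L=m(m-1)/2$, and fix a reduced expression $s_{i_1}\cdots s_{i_L}$ of the longest permutation of $\{1,\dots,m\}$ in adjacent transpositions. Recall that every permutation is the product of a subword of it.

\begin{definition}\rm
A {\it bundle} is the following tied diagram with $m$ circles. The $i$--th circle consists of two copies $f_i$ and $r_i$ of the interval $[0,1]$, glued at $0$ and at $1$. We call the coordinate {\it time}. The {\it forward strand} $f_i$ is oriented by increasing time, and the {\it return strand} $r_i$ by decreasing time. Choose times
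$$
0<t_1<\dots<t_L<\tfrac13,\qquad \tfrac23<t'_1<\dots<t'_L<1 .
$$
For $h=1,\dots,L$, the strands $f_{i_h}$ and $f_{i_h+1}$ are joined by a switch at time $t_h$ and by another one at time $t'_h$.
\end{definition}

Smoothing a switch exchanges two neighboring forward strands. So a set of smoothed switches determines two permutations $\pi$ and $\tau$, as follows. Leaving $r_i$ at time $0$, we reach time $\frac13$ on $f_{\pi(i)}$. Leaving $f_j$ at time $\frac23$, we enter $r_{\tau(j)}$ at time $1$. Every pair $(\pi,\tau)$ arises from at least one set of switches.

The circles obtained correspond to the cycles of $\tau\pi$. Hence there are at most $m$ of them, with equality if and only if $\tau=\pi^{-1}$. In that case, between the times $\frac13$ and $\frac23$, the $i$--th circle consists of $f_{\pi(i)}$ and $r_i$. Thus {\it a tie from $f_j$ to $r_i$ in this range of times is inner if and only if $\pi(i)=j$}.

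\subsection{Reading the permutations}
Let $\Gamma^0$ be the disjoint union of $2K$ bundles, one for each block. Its strands are denoted $f^B_i$ and $r^B_i$.

Consider the $\rho$--th condition, written as in (\ref{condition}). Choose for it a time $t$ on the bundle of $B$ and a time $t'$ on the bundle of $B'$, both in $(\frac13,\frac23)$. On each bundle, different conditions must receive different times. Put
\begin{align*}
F_\rho&=\{f^B_j(t): j\in J\}\cup\{f^{B'}_j(t'): j\in J'\},\\
R_\rho&=\{r^B_i(t),\ r^{B'}_{i'}(t')\}.
\end{align*}
Let $\Gamma_w$ be obtained from $\Gamma^0$ by adding a selector on $(F_\rho,R_\rho)$ for every $\rho$.

\begin{theorem}\label{coefficient}
The coefficient of $x^{2p}N^{2Km+2p}$ in $\Z(\Gamma_w)$ is positive if the profile $w$ is good, and is zero otherwise.
\end{theorem}

\begin{proof}
By Proposition \ref{selector}, the coefficient of $x^{2p}$ is
\begin{equation}\label{expansion}
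\sum_{\mathbf e}\ \sum_S\ \sum_T\ (-1)^{p-|T|}\,N^{|T|+c((\Gamma^0+\mathbf e)_{S\cup T})},
\end{equation}
where $S$ is a set of switches and $T\subseteq\{e_1,\dots,e_p\}$. Smooth $S$ first, and apply Proposition \ref{count} to $T$. The exponent of $N$ is at most
$$
c(\Gamma^0_S)+2|T|\le 2Km+2p .
$$
If it equals $2Km+2p$, then:
\begin{enumerate}
\item[(a)] $T=\{e_1,\dots,e_p\}$, so that the sign of the term is $+$;
\item[(b)] $c(\Gamma^0_S)=2Km$, that is, the permutations defined by $S$ satisfy $\tau_B=\pi_B^{-1}$ for every block $B$;
\item[(c)] every $e_\rho$ is inner in $\Gamma^0_S$.
\end{enumerate}

Conversely, assume (a), (b) and (c). Each circle of $\Gamma^0_S$ lies in one bundle. Hence every $e_\rho$ has both ends in one bundle, and so it joins two points with the same time. A circle runs through the times of $(\frac13,\frac23)$ once in increasing order and then once in decreasing order. Therefore no two of the $e_\rho$ are interlaced. By Proposition \ref{count}, the exponent equals $2Km+2p$.

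It follows that the coefficient in the statement is the number of pairs $(S,\mathbf e)$ satisfying (b) and (c). Fix $S$ satisfying (b). A pair in $F_\rho\times R_\rho$ is inner exactly when it joins $f^B_j$ to $r^B_i$ with $j=\pi_B(i)$, or $f^{B'}_j$ to $r^{B'}_{i'}$ with $j=\pi_{B'}(i')$. Such a pair exists if and only if (\ref{condition}) holds. So (c) holds for some $\mathbf e$ if and only if $\pi$ meets all the conditions. Since every family $\pi$ comes from some $S$ satisfying (b), the theorem follows.
\end{proof}

\subsection{Drawing the diagrams}

\begin{proposition}\label{drawing}
The diagram $\Gamma_w$ has $O(v)$ circles and $O(v^{9/8})$ ties. For a suitable choice of the times, it has a drawing with $O(v^2/\log^2v)$ double points, which can be constructed in polynomial time.
\end{proposition}

\begin{proof}
There are $2Km+2p=O(v)$ circles. A bundle has $m(m-1)$ switches and a selector has at most $2m+3$ ties. So the number of ties is at most $2Km^2+3v(2m+3)=O(v^{9/8})$.

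Draw each bundle as $m$ nested long thin rectangles, with all the forward strands on one side and with time increasing along the long direction. The switches are short segments between neighboring strands, and create no double points. Place the bundles of the horizontal blocks horizontally and the others vertically, so that they form a $K\times K$ grid. We require all the crossings of the grid to occur at times in $(\frac13,\frac23)$. Two crossing bundles meet in $4m^2$ points. By (\ref{Km}), the grid has $4K^2m^2=O(v^2/\log^2v)$ double points.

Around the places where two bundles $B$ and $B'$ cross, choose pairwise disjoint squares $Q_{BB'}$, each meeting only its own two bundles. Let $g_{BB'}$ be the number of conditions involving $B$ and $B'$. An unknown of $B'$ occurs in at most three conditions, so $g_{BB'}\le 3m\ell$. Choose the times of these conditions so that the sets $F_\rho$ and $R_\rho$ lie in $Q_{BB'}$. Inside this square, draw the circles of their selectors as small disjoint triangles, and their ties as straight segments in general position.

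If $g_{BB'}\ge1$, the square contains $O(mg_{BB'})$ segments and triangles, the $4m$ strands included. Any two of them meet at most twice. Since $\sum g_{BB'}=p\le3v$, the selectors add
$$
O\Big(\sum m^2g_{BB'}^2\Big)=O(m^3\ell v)=O(v^{11/8}\log v)
$$
double points. This is smaller than the contribution allowed for the grid.
\end{proof}

\section{Computation of $\Z$ via knot polynomials}

\subsection{The Homflypt and Kauffman polynomials}
Put $z=q-q^{-1}$ and $\K=\mathbb Q(q,a)$. For a link diagram $D$, we denote by $\langle D\rangle$ either its framed Homflypt polynomial or the Dubrovnik form of its Kauffman polynomial \cite{homfly, pt, kau}. Both are invariants of regular isotopy, equal to $1$ on the empty diagram. A positive curl multiplies them by $a$, and a disjoint simple closed curve multiplies them by $\delta$. They satisfy respectively
\begin{align}
\langle D_+\rangle-\langle D_-\rangle&=z\langle D_0\rangle, & \delta&=\frac{a-a^{-1}}z,\tag{H}\\
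\langle D_+\rangle-\langle D_-\rangle&=z\big(\langle D_0\rangle-\langle D_\infty\rangle\big), & \delta&=1+\frac{a-a^{-1}}z .\tag{K}
\end{align}
To compute one of these polynomials means to list its coefficients. The other usual normalizations are converted into these in polynomial time.

Let $\sigma$ denote the positive crossing of two parallel strands with the same direction.

\begin{proposition}\label{facts}
In both cases the following statements hold.
\begin{enumerate}
\item[(i)] The local relation $(\sigma-q)(\sigma+q^{-1})(\sigma-a^{-1})=0$ is satisfied.
\item[(ii)] Let $N$ be a positive integer. Put $a=q^N$ in case {\rm(H)}, and $a=q^{N-1}$ in case {\rm(K)}. If $D$ has $c$ components, then $\langle D\rangle$ becomes a Laurent polynomial in $q$ whose value at $q=1$ is $N^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The product of the first two factors in (i) is $\sigma^2-z\sigma-1$. In case (H) it vanishes. In case (K) it equals $-z\sigma h$, where $h$ is the cup--cap tangle, and $\sigma h=a^{-1}h$. This proves (i).

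Changing crossings until $D$ is descending, and using induction on the number of crossings, we get $\langle D\rangle\in a^k\delta^c+z\,\mathbb Z[a^{\pm1},z,\delta]$ for some integer $k$. Under the substitution in (ii), $\delta$ becomes a Laurent polynomial in $q$ with value $N$ at $q=1$. This proves (ii).
\end{proof}

Let $\mathcal A$ be the quotient of $\K[\sigma]$ by the relation in (i). Note that $\sigma$ is invertible in $\mathcal A$.

\begin{proposition}\label{interpolation}
Let $y\in\mathbb Z[\sigma^{\pm1}]$, $s=\pm1$ and $k\ge1$. Put $\kappa=(k+1)(k+2)/2$. There are $\gamma_0,\dots,\gamma_{\kappa-1}\in\K$ such that
$$
y^{\otimes k}=\sum_{M=0}^{\kappa-1}\gamma_M\,(\sigma^{2sM})^{\otimes k}\qquad\text{in } \mathcal A^{\otimes k}.
$$
They can be computed, over a common denominator, in time polynomial in $k$, in the degree of $y$ and in the length of its coefficients.
\end{proposition}

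\begin{proof}
Evaluating $\sigma$ at $\lambda_1=q$, $\lambda_2=-q^{-1}$ and $\lambda_3=a^{-1}$ identifies $\mathcal A$ with $\K^3$. So the coordinates of $\mathcal A^{\otimes k}$ are indexed by the words of length $k$ in the $\lambda_i$. At a word in which $\lambda_i$ occurs $k_i$ times, the elements $y^{\otimes k}$ and $(\sigma^{2s})^{\otimes k}$ have coordinates
$$
\prod_i y(\lambda_i)^{k_i}\qquad\text{and}\qquad \theta=q^{2s(k_1-k_2)}a^{-2sk_3}.
$$
The $\kappa$ triples $(k_1,k_2,k_3)$ with sum $k$ give $\kappa$ distinct monomials $\theta$. We take for $\gamma_M$ the coefficients of the Lagrange polynomial which sends each $\theta$ to the corresponding product. The product of the differences of the $\theta$'s is a common denominator. The numerators are Laurent polynomials in two variables, whose degrees and coefficient lengths are polynomially bounded.
\end{proof}

\subsection{From ties to twists}

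\begin{theorem}\label{recover}
Choose one of the two polynomials, and one of the two families of knot diagrams: alternating or positive. There is an algorithm with the following behavior. Its input is an integer $b\ge1$ and a drawing of a tied diagram $\Gamma$ with $G$ ties and $X$ double points. Put
$$
\Lambda=(b+1)^{2(12+G/b)} .
$$
The algorithm computes $\Z(\Gamma)$ from the values of the chosen polynomial on at most $c(\Gamma)\Lambda$ knot diagrams of the chosen family, each having at most
$$
4X+G+2G(b+1)^2
$$
crossings. Apart from obtaining these values, its running time is $\Lambda$ times a polynomial in $b$ and in the size of the drawing.
\end{theorem}

\begin{proof}
By \S\ref{properties}(i), we may treat the classes one at a time, erasing the others from the drawing. A circle without ties has $\Z=N$. So we assume that $\Gamma$ has one class and at least one tie.

\smallbreak
{\it The sites.} For each tie $e$, push a thin finger of the curve from one end of $e$, along its arc, until the tip lies next to the other end. If the tip and the strand facing it have opposite directions, give the finger a half twist. Then erase the arc. We obtain oriented closed curves with at most $4X+G$ crossings, and one small disc for each tie $e$, called its {\it site}. The sites are disjoint, and each contains two parallel strands with the same direction. Inserting an odd number of half twists in the site of $e$ reconnects the curves as the smoothing of $e$ does. Inserting an even number does not change the connections.

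\smallbreak
{\it The knots.} Since there is only one class, some set $S_0$ of ties forms a spanning tree on the set of circles. Then $c(\Gamma_{S_0})=1$. Put $\epsilon_e=1$ for $e\in S_0$, and $\epsilon_e=0$ otherwise. For any integers $M_e\ge0$, inserting $\epsilon_e+2M_e$ half twists in the site of each $e$ gives a single closed curve.

We now choose the over and under strands. For the positive family we make all the crossings positive. For the alternating family, we fix a checkerboard coloring for the curve with all $M_e=0$. It extends to the curve with arbitrary $M_e$, without change outside the sites. We choose every crossing by the usual rule which produces an alternating diagram from a checkerboard coloring. In both families, the crossings outside the sites do not depend on the $M_e$. Moreover, all the crossings in the site of $e$ have the same sign $s_e$, which does not depend on the $M_e$ either.

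Keep the crossings outside the sites fixed. For integers $k_e$, let $D(k_e)$ be the diagram with $\sigma^{k_e}$ in the site of each $e$. We have shown that
\begin{equation}\label{queries}
D\big(s_e(\epsilon_e+2M_e)\big)
\end{equation}
is a knot diagram of the chosen family whenever all $M_e\ge0$.

\smallbreak
{\it The linear combination.} By Proposition \ref{facts}(i), there is a $\K$--linear map $\Psi:\mathcal A^{\otimes G}\to\K$ with $\Psi(\bigotimes_e\sigma^{k_e})=\langle D(k_e)\rangle$. Give integer values to $x$ and $N$, with $N\ge1$, and put
$$
W=\Psi\Big(\bigotimes_e(\alpha_e+\beta_e\sigma)\Big)=\sum_S\langle D(\mathbf 1_S)\rangle\prod_{e\notin S}\alpha_e\prod_{e\in S}\beta_e ,
$$
where $\mathbf 1_S$ is the indicator function of $S$. The diagram $D(\mathbf 1_S)$ has $c(\Gamma_S)$ components. By Proposition \ref{facts}(ii), substituting for $a$ and then putting $q=1$ turns $W$ into the value of $\Z(\Gamma)$ at $(x,N)$. By \S\ref{properties}(ii), polynomially many such values, at integers of polynomial size, determine $\Z(\Gamma)$. It remains to compute $W$.

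\smallbreak
{\it The interpolation.} There are twelve possibilities for the type of $e$ together with $\epsilon_e$ and $s_e$. Divide the ties into at most $12+G/b$ packets, each with at most $b$ ties, so that these data are constant on each packet. Consider a packet with $k$ ties and data $(\alpha,\beta)$, $\epsilon$, $s$. Apply Proposition \ref{interpolation} to $y=\sigma^{-s\epsilon}(\alpha+\beta\sigma)$, and multiply by $(\sigma^{s\epsilon})^{\otimes k}$. We get
$$
(\alpha+\beta\sigma)^{\otimes k}=\sum_{M=0}^{\kappa-1}\gamma_M\big(\sigma^{s(\epsilon+2M)}\big)^{\otimes k},\qquad \kappa\le(b+1)^2 .
$$
Take the tensor product over all packets and apply $\Psi$. This expresses $W$ as a linear combination of the polynomials of at most $\Lambda$ diagrams (\ref{queries}), in which all $M_e<(b+1)^2$. These diagrams satisfy the stated bound on crossings, and they do not depend on $x$ or $N$.

Each coefficient of the combination is a product of one $\gamma_M$ for each packet. So the coefficients have polynomial size and a common denominator of polynomial size. We add the numerators and divide by this denominator, before any substitution is made for $a$ or $q$. This gives $W$ within the stated time.
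\end{proof}

\section{Complexity of the Homflypt and Kauffman polynomials}

The {\it Exponential Time Hypothesis} (ETH) asserts that, for some $\eta_0>0$, satisfiability of formulas with $v$ variables and three literals per clause cannot be decided in time $O(2^{\eta_0v})$. By the Sparsification Lemma of Impagliazzo, Paturi and Zane \cite{ipz}, it implies the following statement:
\begin{quote}
There is $\eta>0$ such that no algorithm decides in time $O(2^{\eta v})$ the satisfiability of such formulas with at most $v$ variables and at most $v$ clauses.
\end{quote}

\begin{theorem}\label{main}
Assume ETH. There is a constant $\gamma>0$ such that neither the Homflypt polynomial nor the Kauffman polynomial of a knot diagram with $n$ crossings can be computed in time
$$
O\big(2^{\gamma\sqrt n\,\log n}\big).
$$
This holds even if the diagram is required to be alternating, and even if it is required to be positive.
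\end{theorem}

\begin{proof}
Suppose that one of the polynomials can be computed in this time on one of the two families, for a certain $\gamma>0$. Let $\Phi$ be a formula as in Section 3; formulas with $v<3^{16}$ do not affect the asymptotic running time. We decide its satisfiability as follows.
\begin{enumerate}
\item[\bf 1.] For every profile $w$, construct the drawing of $\Gamma_w$ given by Proposition \ref{drawing}.
\item[\bf 2.] Compute $\Z(\Gamma_w)$ by Theorem \ref{recover}, with $b=\lceil v^{1/4}\rceil$.
\item[\bf 3.] Accept if, for some $w$, the coefficient of $x^{2p}N^{2Km+2p}$ is not zero.
\end{enumerate}
The answer is correct by Proposition \ref{profiles} and Theorem \ref{coefficient}.

There are $2^{O(v^{15/16})}$ profiles. For each of them $G=O(v^{9/8})$, and so $\Lambda=2^{O(v^{7/8}\log v)}$. Hence the procedure uses $2^{o(v)}$ knot diagrams, and spends time $2^{o(v)}$ apart from computing their polynomials. Each of these diagrams has at most
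$$
4X+G+2G(b+1)^2=O\!\left(\frac{v^2}{\log^2v}\right)+O(v^{13/8})\le \frac{C^2v^2}{\log^2v}
$$
crossings, where $C$ is an absolute constant. For large $v$, its number $n$ of crossings thus satisfies $\log n\le 2\log v$, and therefore $\sqrt n\log n\le 2Cv$. The total time is $2^{2C\gamma v+o(v)}$. For $\gamma=\eta/(3C)$ this contradicts ETH.
\end{proof}

In particular, under ETH, the bound $2^{O(\sqrt n\log n)}$ of \cite{bur} cannot be improved to $2^{o(\sqrt n\log n)}$. Burton's bound in terms of the treewidth is optimal too.

\begin{theorem}\label{treewidth}
Assume ETH. Neither polynomial can be computed in time $2^{o(t\log t)}n^{O(1)}$, when the input is a knot diagram with $n$ crossings together with a tree decomposition of width $t$ of its four--valent graph.
\end{theorem}

\begin{proof}
By the planar separator theorem \cite{lt}, a tree decomposition of width $t=O(\sqrt n)$ can be found in polynomial time. An algorithm as in the statement would then run in time $2^{o(\sqrt n\log n)}$, against Theorem \ref{main}.
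\end{proof}

\begin{remark}\rm
Theorem \ref{main} is sharp for the Kauffman polynomial as well, by a standard argument. For even $N$, the specialization $a=q^{N-1}$ is given by a vertex model with $N$ states on each edge \cite{tur}. As in \cite{mar}, contracting this model along a decomposition of width $O(\sqrt n)$ takes time $N^{O(\sqrt n)}n^{O(1)}$. The degree in $a$ is $O(n)$, so the specializations with $N=O(n)$ determine the polynomial. The total time is $2^{O(\sqrt n\log n)}$.
\end{remark}

\begin{remark}\rm
The lower bound passes to every invariant from which the Homflypt polynomial of a knot can be read in polynomial time. Two examples are the Poincar\'e polynomial of the reduced triply graded homology of Khovanov and Rozansky \cite{kr}, and the invariant $\mathcal F$ of tied links, which on knots is the Homflypt polynomial \cite[Section 2]{AJ}.
\end{remark}

\begin{remark}\rm
Our proof uses both variables of the polynomials. It does not determine the cost of evaluating them at a single point $(q,a)$. Nor does it treat closed braids parametrized by the number of strands, since the ties which read a permutation join strands with opposite directions.
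\end{remark}

\end{document}
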